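\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\kk{\Bbbk}
\def\ep{\epsilon}
\def\Emb{\operatorname{Emb}}
\def\NC{\operatorname{NesCob}}
\def\BN{\operatorname{BN}}
\def\rk{\operatorname{rk}}

\begin{document}

\title[Link homologies from projective theories]
{On the classification of link homologies\\ from embedded cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the link homologies defined by functors, given up to units, from the category of cobordisms embedded in $\R^2\times[0,1]$ to finite projective modules. The ground ring is arbitrary, and neither monoidality nor any local relation is assumed. The complexes of such a functor are link invariants exactly when each additional circle doubles the rank. In that case they are isomorphic to specializations of one universal complex. This covers all strict and semistrict rank two extended quantum field theories of Beliakova and Wagner. Over $\Z$, precisely three graded categorifications of the Jones polynomial arise. A functor which agrees with Khovanov's modulo $2$ gives the even or the odd Khovanov homology.
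\end{abstract}

\maketitle

\section*{Introduction}

Khovanov homology \cite{Kh1} is obtained by applying a $(1+1)$--dimensional TQFT to the hypercube of resolutions of a link diagram. The odd Khovanov homology of Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS} comes from the same hypercube, but its functor is defined only up to sign and is not monoidal in the usual sense. One would like to know what else can appear once these two requirements are dropped.

Beliakova and Wagner \cite{BW} approached this question through extended quantum field theories (EQFTs) on a category $\NC$ of embedded cobordisms. In an EQFT the maps may depend on the nesting of circles, and the relations hold up to $2$--isomorphisms. They proved that the nested Khovanov complex of Stroppel and Webster is isomorphic to the ordinary one. They also proved that a \emph{strict} EQFT based on a $\Z_2$--extension, which agrees with Khovanov's TQFT modulo $2$, gives Khovanov homology. The semistrict case, to which the odd theory belongs, was left open.

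Other universality results fix the local structure in advance. Khovanov \cite{Kh2} treats rank two Frobenius systems, and Naot \cite{Na} treats functors satisfying the relations of Bar--Natan \cite{BN1}. The sign--modified theory given by $\mathfrak{gl}_2$--foams is compared with the ordinary one in \cite{BHPW}. The closest result is due to Putyra \cite{Pu}. He unified the even and the odd theory and found the universal homogeneous rank two chronological Frobenius system. There the state spaces are graded tensor powers, and the scalars in all relations are prescribed.

In this paper we assume none of this structure. A \emph{projective theory} $F$ over a commutative ring $R$ assigns a finite projective module $F(C)$ to each collection $C$ of circles in the plane. To each embedded cobordism it assigns a linear map, defined up to a unit, compatibly with composition. Let $A\ne0$ be the module of one circle, and let $H\colon A\to A$ be a map assigned to the cylinder with one handle. An \emph{$F$--complex} of a diagram is any choice of the edge maps of its hypercube for which all faces anticommute. Finally, let $U(D)$ be the reduced version of Putyra's complex over
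$$\kk=\Z[\pi,H]/(\pi^2-1,\ (\pi-1)H),$$
recalled in Section \ref{univ}. For $\pi=1$ it is the reduced Bar--Natan complex $\BN(D)$ over $\Z[H]$. For $\pi=-1$ and $H=0$ it is the reduced odd complex.

\begin{Thm}\label{main}
For a projective theory $F$ the following are equivalent.
\begin{itemize}
\item[(a)] Every diagram has an $F$--complex, and
\begin{equation}\label{rank}
\rk F(C)=2^{|C|-1}\rk A\qquad\text{for all }C\neq\emptyset .
\end{equation}
\item[(b)] Every diagram has an $F$--complex, and its homotopy type depends only on the link.
\item[(c)] There is $\pi\in R$ with $\pi^2=1$ and $\pi H=H$, such that every diagram $D$ has $F$--complexes and all of them are isomorphic to $U(D)\otimes_\kk A$.
\end{itemize}
If $R$ is reduced, then \eqref{rank} alone implies {\rm(a)}. If $R$ is a domain, then in {\rm(c)} one can take $\pi=1$ for $H\ne0$, and $\pi=-1$ for $H=0$.
\end{Thm}

Thus over a domain the link homology is determined by the single endomorphism $H$. For example, the nested and the ordinary Khovanov theories over $\Z[t]$ have the same $A$ and $H$, which gives \cite[Theorem 1]{BW}. More generally, Theorem \ref{main} identifies the link homology of every rank two EQFT on $\NC$, strict or semistrict. We stress that it classifies the complexes, and not the functors up to isomorphism.

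The next result contains \cite[Theorem 2]{BW}. Call $F$ \emph{graded} if its modules are graded and each cobordism acts with degree equal to its Euler characteristic.

\begin{Thm}\label{three}
Let $F$ be a graded projective theory over $\Z$ such that $F(C)$ has graded rank $(q+q^{-1})^{|C|}$. Then $F$--complexes exist. For all diagrams $D$ simultaneously, they are isomorphic as bigraded complexes to one of the following:
\begin{itemize}
\item[(1)] the Khovanov complex;
\item[(2)] the odd Khovanov complex;
\item[(3)] $\BN(D)/H^2\BN(D)$, with the quantum degree shifted by one.
\end{itemize}
All three occur, and their homologies are distinct. If $F$ agrees with Khovanov's TQFT modulo $2$, then {\rm(1)} or {\rm(2)} holds.
\end{Thm}

Over a field the list can be given in every rank and without a grading.

\begin{Thm}\label{field}
Let $H$ be an endomorphism of a nonzero finite--dimensional space $A$ over a field $\F$. The pair $(A,H)$ comes from a projective theory satisfying \eqref{rank} if and only if $\F$ has characteristic $2$, or $H=0$, or all nilpotent Jordan blocks of $H$ have even size.
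\end{Thm}

Section 1 contains the definitions. In Section 2 we derive local relations from the rank condition and normalize the units. In Section 3 we show that the choice of units on a hypercube is immaterial, even when both compositions around some faces vanish. The three theorems are proved in Section 4.

\section{Embedded cobordisms and projective theories}

\subsection{The category $\Emb$}
A \emph{configuration} $C$ is a union of $|C|<\infty$ disjoint smooth circles in $\R^2$. Its \emph{regions} are the components of its complement. We colour them alternately white and black, the unbounded one being white. The regions are the vertices of a tree whose edges are the circles. A \emph{merge arc} is an arc in a region joining two different circles. It does not disconnect its region.

The objects of $\Emb$ are the configurations. The morphisms are the cobordisms embedded in $\R^2\times[0,1]$, up to isotopy relative to the boundary. We identify a planar isotopy with its trace, and use the following standard relations.
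\begin{itemize}
\item[(I1)] Cobordisms with disjoint supports commute.
\item[(I2)] A birth followed by a merge of the new circle is an isotopy. So is a split followed by the death of one of the two new circles.
\item[(I3)] Split a small circle off one end of a merge arc $\alpha$, carry it along $\alpha$, and merge it at the other end. The result equals the merge along $\alpha$ followed by the reverse split. (Both are the product cobordism with a tube along $\alpha$.)
\item[(I4)] Attaching a small handle on either side of a sheet gives the same morphism. This is the torus relation of \cite{BW}.
\end{itemize}

Let $R\ne0$ be a commutative ring. We write $f\doteq g$ if two linear maps differ by a unit of $R$. A map $f$ is \emph{faithful} if $\lambda f=0$ implies $\lambda=0$. In that case the unit is unique.

\begin{dfn}
A \emph{projective theory} $F$ assigns to each configuration a finitely generated projective $R$--module of constant rank, and to each morphism $W$ of $\Emb$ a $\doteq$--class $F(W)$ of linear maps. We require $F(\mathrm{id})\doteq\mathrm{id}$ and $F(W'W)\doteq F(W')F(W)$, and that the module $A=F(O)$ of a circle $O$ is nonzero.
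\end{dfn}

The category $\NC$ of \cite{BW} is the quotient of $\Emb$ by an unknotting relation. In an EQFT the $2$--isomorphisms act by invertible scalars, which are signs for a $\Z_2$--extension, and $n$ circles are sent to $A^{\otimes n}$. Hence a rank two EQFT defines a projective theory satisfying \eqref{rank}.

\subsection{Khovanov's hypercube}
Let $D$ be a nonempty oriented link diagram with $n_-$ negative crossings. Its hypercube has a resolution $C_v$ at each vertex $v$ and a saddle on each edge. An \emph{$F$--complex} of $D$ is the total complex of a choice of representatives of the edge maps for which all faces anticommute. The module $F(C_v)$ is placed in degree $|v|-n_-$.

A face is a \emph{ladybug} if both its paths consist of a split followed by a merge. Its two saddles are then given by interlaced arcs on opposite sides of one circle. Every other face has a path on which no split precedes a merge.

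\subsection{The universal complex}\label{univ}
Suppose that one circle $*$ of $C$ is marked. Let $U(C)$ be the $\kk$--algebra with a generator $x_c$ for each circle and with relations
\begin{equation}\label{Urel}
x_*=0,\qquad x_ax_c=\pi x_cx_a,\qquad x_c^2=-Hx_c .
\end{equation}
It is free over $\kk$ on the ordered square--free monomials in the unmarked generators. A merge of $a$ and $c$ acts by the homomorphism $m$ which identifies $x_a$ with $x_c$. The reverse split acts by
\begin{equation}\label{Usplit}
m(f)\longmapsto (H+\pi x_a+x_c)f .
\end{equation}
Exchanging $a$ and $c$ multiplies this map by $\pi$. We give $x_c$ and $H$ degree $-2$ and place $1\in U(C)$ in degree $|C|-1$.

Without the relation $x_*=0$, this is the dotted chronological Frobenius system of \cite{Pu}, specialized at $X=Z=1$, $Y=\pi$, $h=-H$, $t=0$. Putyra proves that its hypercube becomes a complex after the edges are multiplied by suitable units. He also proves that Reidemeister moves induce homotopy equivalences, whose maps and homotopies are combinations of cobordisms supported in the disc of the move. Such cobordisms preserve the ideal generated by $x_*$, if $*$ is the circle through a base point outside that disc. So a diagram with a base point has a complex $U(D)$, whose homotopy type is invariant under Reidemeister moves away from the base point. We always take the base point on the boundary of the unbounded region. Theorem \ref{main}(c) holds for every such choice.

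\section{The structure of a projective theory}

Throughout this section $F$ satisfies \eqref{rank}.

\subsection{Delooping}
In the presence of Bar--Natan's relations, a circle can be traded for two copies of the remaining configuration \cite{BN2,Na}. We show that the ranks alone force this.

\begin{lem}\label{deloop}
Let $C^+$ be obtained from $C$ by adding a small circle next to a circle $a$, on either side. Let $\eta$ and $\ep$ represent its birth and death. Let $m$ and $\Delta$ represent its merge into $a$ and the reverse split, chosen so that $m\eta=\ep\Delta=1$. Then $u=1-\ep\eta m\Delta$ is invertible on $F(C)$, and
$$F(C^+)=\eta F(C)\oplus\Delta F(C).$$
\end{lem}

\begin{proof}
We first check that $u$ is strictly natural. Suppose that
$$W^+\eta=\lambda_1\eta W,\quad Wm=\lambda_2mW^+,\quad W^+\Delta=\lambda_3\Delta W,\quad W\ep=\lambda_4\ep W^+$$
for two maps $W,W^+$ and units $\lambda_i$. Then $\lambda_1\lambda_2W=W=\lambda_3\lambda_4W$, and so
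$$W\ep\eta m\Delta=\lambda_1\lambda_2\lambda_3\lambda_4\,\ep\eta m\Delta W=\ep\eta m\Delta W .$$
Hence $u$ depends neither on the representatives nor on the position of the small circle along $a$. It commutes with all cobordisms supported elsewhere.

The matrix
$$M=\begin{pmatrix}\ep\\ m\end{pmatrix}\begin{pmatrix}\eta&\Delta\end{pmatrix}=\begin{pmatrix}\ep\eta&1\\1&m\Delta\end{pmatrix}$$
is invertible if and only if $u$ is. The same holds on any submodule preserved by its entries. If $M$ is invertible, then $(\eta,\Delta)$ is a split injection between projective modules of equal rank, hence an isomorphism. It remains to prove that $u$ is invertible. Passing to residue fields, we may assume that $R$ is a field.

Place $n$ small circles in a row along the given side of $a$, and let $F_n$ be the resulting space. Its dimension is $2^nN$, where $N=\dim F(C)$. For $n\ge1$, let $P\subset F_n$ and $P'\subset F_{n+1}$ be the kernels of the surjections which merge the $n$th small circle into $a$. Then $\dim P'=2\dim P$. The maps $\eta,\Delta,\ep,m$ of the $(n+1)$st circle restrict to maps between $P$ and $P'$.

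Let $\mu$ merge the $(n+1)$st circle into the $n$th, and let $\delta$ be the reverse split. By (I1), $\delta P\subset P'$. By (I2), $\mu\eta\doteq1\doteq\ep\delta$. By (I3), $\mu\Delta$ and $m\delta$ vanish on $P$. If $\eta x+\Delta y=0$ with $x,y\in P$, then applying $\mu$ gives $x=0$, and so $y=0$. Thus $(\eta,\Delta)\colon P^2\to P'$ is injective. The map $(\ep,m)\colon P'\to P^2$ sends $\delta P$ onto $P\oplus0$ and sends $\eta y$ to $(\ep\eta y,y)$, so it is surjective. Both maps are therefore bijective, and $u$ is invertible on $P$.

Since $F_n/P\cong F_{n-1}$, the generalized kernel of $u$ on $F_n$ has a dimension $k$ independent of $n$. Let $I_n$ be its Fitting complement, on which $u$ is invertible. Then $\dim I_n=2^nN-k$. The death and the merge of the first small circle give a surjection $I_n\to I_{n-1}^2$, because $M$ is invertible on $I_{n-1}^2$. Its kernel $Q_n$ has dimension $k$. The birth and the split of the second small circle map $Q_1^2$ to $Q_2$. This map is injective, because $M$ is invertible on $I_1^2$. Hence $2k\le k$, so $k=0$.
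\end{proof}

\subsection{Normalization}
Fix a half--line in $\R^2$. A configuration is \emph{based} if it meets the half--line only at its end point, where it contains a fixed short arc. The circle through this point is marked. Unless stated otherwise, configurations are now based, and arcs, isotopies and cobordisms are supported away from the half--line. Cutting along the half--line, we view a configuration as one proper arc $*$ and some circles in a disc. Each region $r$ has one outer boundary circle, possibly $*$, and some inner ones. We write $\partial r$ for the set of all of them.

A \emph{fold} is a composition of isotopies, births and merges. Up to isotopy there is a unique cobordism from $O$ to $C$ whose components, after cutting, are discs, since disjoint discs in a ball are determined by their boundary. Fix a representative $\iota_C\colon A\to F(C)$ of it, with $\iota_O=1$. It is split injective by (I2). A band joining two different discs produces a disc. Therefore each fold $W\colon C\to C'$ has a unique representative with
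$$W\iota_C=\iota_{C'} .$$
We always use these representatives. They are faithful and compose strictly.

A \emph{spot} is a closed disc $p$ in a region of $C$. Put $C^p=C\cup\partial p$. Consider a fold $W\colon C\to C'$ whose isotopies carry $p$ along to $p'$ and whose births and merges avoid the spot. It induces a fold $W^+\colon C^p\to C'^{p'}$.

\begin{lem}\label{death}
The deaths have representatives $\ep\colon F(C^p)\to F(C)$ such that $W\ep=\ep W^+$ for all these folds. They may be rescaled by one unit for each colour of the spot.
\end{lem}

\begin{proof}
Let $\beta$ move $p$ along a loop in its region $r$. We claim that
\begin{equation}\label{loop}
\ep\beta=\ep
\end{equation}
for any representative $\ep$. Delete the inner boundary circles of $r$ and everything inside them, and let $B$ be the composition of births which restores them. The loop is contractible after the deletion, so $\beta B^+=B^+$. Now $\ep\beta\doteq\ep$, and $\ep B^+\doteq B\ep$ is faithful. This proves \eqref{loop}.

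We construct $\ep$ by induction on $|C|$, so that it is natural for isotopies and merges. For $|C|=1$, all pairs $(C,p)$ of a given colour are isotopic, and an isotopy from such a pair to itself has trivial trace. We choose $\ep$ for one pair of each colour and transport it.

For $|C|>1$, choose a merge arc $\alpha$, with merge $m_\alpha$. For spots disjoint from $\alpha$, define $\ep^\alpha$ by $m_\alpha\ep^\alpha=\ep m_\alpha^+$. This family is compatible with motions of the spot which avoid $\alpha$. Since $\alpha$ does not disconnect its region, \eqref{loop} shows that it extends uniquely to all spots, compatibly with all motions. It follows that isotopic arcs give the same family, the ends being allowed to slide along $C$. We show that $\ep^\alpha=\ep^{\alpha'}$ for any two merge arcs.

If they are disjoint and join different pairs of circles, we apply the faithful map $m_\alpha m_{\alpha'}=m_{\alpha'}m_\alpha$ and use the induction hypothesis. Suppose that they are disjoint and join the same pair. Either their region is an annulus and they are isotopic, or a third circle can be joined to one of the pair by an arc disjoint from both. In each case the families agree. Finally, suppose that the arcs intersect transversally. Follow $\alpha'$ from one end until it first meets $\alpha$, and then follow $\alpha$ to an end which is not on the starting circle. A push--off of this path is a merge arc. It is disjoint from $\alpha$ and meets $\alpha'$ fewer times than $\alpha$ does. We conclude by induction on the number of intersections.

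Thus $\ep$ is well defined, and it is natural for isotopies and merges. Naturality for a birth follows by composing with a merge which cancels it.
\end{proof}

\subsection{Tube operators}
Let $p$ be a spot in $r$, and join it by an arc to $a\in\partial r$. Let $\eta\colon F(C)\to F(C^p)$ be the birth and $m_a\colon F(C^p)\to F(C)$ the merge along the arc. Normalize the reverse split $\Delta_a$ by $\ep\Delta_a=1$. Then $\Delta_a$ is also natural for folds which avoid, or carry along, the spot and the arc. To see this, apply $\ep$ to $W^+\Delta_a\doteq\Delta_aW$.

The maps $m_a$ and $\Delta_a$ do not depend on the arc. Indeed, let $\beta$ move a spot close to an inner boundary circle $e$ once around $e$. Then $\beta\eta=\eta$. Naturality for the rotation of a collar of $e$ gives $\beta\Delta_e=\Delta_e$. So $\beta=1$ by Lemma \ref{deloop}, and hence all loops in $r$ act trivially. Any two arcs from $p$ to $a$ are related by moving $p$ along a loop: along the first arc, then along $a$, and back along the second.

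We obtain well defined endomorphisms of $F(C)$,
$$s^r=\ep\eta,\qquad t^r_{ac}=m_c\Delta_a\qquad(a,c\in\partial r),$$
and we often omit $r$. The operator $t^r_{aa}$ represents a handle on $a$. We number the colours by $0$ (white) and $1$ (black). Using (I4) and the freedom in Lemma \ref{death}, we arrange that both handles on $A=F(O)$ equal $H$.

\begin{lem}\label{tubes}
There are units $\kappa_{ij}$ with $\kappa_{ij}\kappa_{ji}=1$ such that the following holds, where $\pi_i=\kappa_{ii}$.
\begin{itemize}
\item[(a)] Every fold satisfies $Ws^r=s^{\bar r}W$ and $Wt^r_{ac}=t^{\bar r}_{\bar a\bar c}W$. Bars denote the images of regions and circles.
\item[(b)] If $s,t$ belong to a region of colour $i$ and $s',t'$ to a region of colour $j$, then $tt'=\kappa_{ij}t't$, $ss'=\kappa_{ij}s's$ and $st'=\kappa_{ij}^{-1}t's$.
\item[(c)] If $m$ merges $a$ and $c$, then $t_{ac}=Em$ for a representative $E$ of the reverse split.
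\item[(d)] In a region of colour $i$ we have $t_{ca}=\pi_it_{ac}$, also for $a=c$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from naturality, since the spot and its arcs can be chosen disjoint from a given birth or merge arc. Part (c) is (I3).

The deaths of two disjoint spots satisfy $\ep\ep'=\kappa\,\ep'\ep$ for a unique unit $\kappa$. Folding $C$ to one circle shows that $\kappa=\kappa_{ij}$ depends only on the two colours. Exchanging the roles of the spots gives $\kappa_{ij}\kappa_{ji}=1$. For splits along disjoint arcs we get $\Delta\Delta'=\kappa_{ij}\Delta'\Delta$ and $\ep\Delta'=\kappa_{ij}^{-1}\Delta'\ep$. Here the units are found by applying $\ep'\ep$ and $\ep'$ respectively. Any two of the operators $s,t$ can be realized with disjoint supports, and the births and merges in them commute strictly with the other factors. This gives (b).

By (a) and (c), a product $t_{xy}t_{zw}$ is unchanged if an index $x$ of the second factor is replaced by $y$, or conversely. Add a small circle $e$ to the region. Then
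$$t_{ce}t_{ac}=t_{ce}t_{ae}=\pi_it_{ae}t_{ce}=\pi_it_{ae}t_{ca}=t_{ca}t_{ae}=t_{ca}t_{ce}=\pi_it_{ce}t_{ca}.$$
Precompose with the birth $\eta$ of $e$. As $t_{ce}\eta\doteq\Delta_c$ is injective, (d) follows.
\end{proof}

The sphere operators $s^r$ need not vanish, or even be scalars. We remove their effect by an operator version of Khovanov's twisting \cite{Kh2}.

\begin{lem}\label{twist}
There are automorphisms $w_c$ of $F(C)$, one for each circle, with $w_*=1$ and $Ww_c=w_{\bar c}W$ for all folds. They commute with each other and with all $t^r_{ae}$. In a region of colour $i$, the operators $\tau_{ac}=t_{ac}w_a^{-1}$ satisfy
\begin{equation}\label{lin}
\tau_{ca}=\pi_i\tau_{ac},\qquad \tau_{ce}-\tau_{ca}=\tau_{ae}-\tau_{aa}.
\end{equation}
In particular,
\begin{equation}\label{neck}
\tau_{aa}+\tau_{cc}=(1+\pi_i)\tau_{ac}.
\end{equation}
\end{lem}

\begin{proof}
For $a,c\in\partial r$, Lemma \ref{deloop} gives unique operators $z$ and $q_{ac}$ with $\Delta_c=\eta z+\Delta_aq_{ac}$. Uniqueness implies $q_{aa}=1$ and $q_{ac}q_{ce}=q_{ae}$. Applying $\ep$, $m_a$ and $m_e$, we find
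$$1=sz+q_{ac},\qquad t_{ca}=z+t_{aa}q_{ac},\qquad t_{ce}=z+t_{ae}q_{ac}.$$
Since $1-st_{aa}$ is invertible, this yields
\begin{equation}\label{q}
q_{ac}=(1-st_{aa})^{-1}(1-st_{ca}),\qquad t_{ce}-t_{ca}=(t_{ae}-t_{aa})q_{ac}.
\end{equation}
By Lemma \ref{tubes}(b), a product $s^rt^r$ commutes with all operators $s$ and $t$. So the $q_{ac}$ commute with these and with each other. They are natural for folds by Lemma \ref{tubes}(a).

The regions and circles form a tree. Hence there is a unique family with $w_*=1$ and $w_c=w_aq_{ac}$ whenever $a$ and $c$ bound a common region, and this family is natural. By Lemma \ref{tubes}(c), $t_{ac}w_a^{-1}=t_{ac}w_c^{-1}$. Together with Lemma \ref{tubes}(d), this gives the first relation in \eqref{lin}. For the second, multiply the last equation in \eqref{q} by $w_c^{-1}$. Setting $e=c$ gives \eqref{neck}.
\end{proof}

Number the unmarked circles $c_1,\dots,c_n$ so that each comes after those which enclose it. Let $a_k$ be the outer boundary of the region just outside $c_k$, and put $y_k=\tau_{a_kc_k}$.

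\begin{lem}\label{basis}
The maps $y_n^{e_n}\cdots y_1^{e_1}\iota_C$, with $e_k\in\{0,1\}$, identify $F(C)$ with a direct sum of $2^n$ copies of $A$. Every merge is surjective.
\end{lem}

\begin{proof}
The circle $c_n$ is innermost, and its birth satisfies $y_n\eta\doteq\Delta_{a_n}w_{a_n}^{-1}$. So the first claim follows from Lemma \ref{deloop} by induction.

For the second it suffices to write each $\tau$ of the merged configuration as a linear combination of operators $\tau^{\bar r}_{\bar c\bar e}$ with $c,e\in\partial r$. This is clear except in the one region formed by uniting two regions. That region is bounded by the merged circle $\bar a$. By \eqref{lin}, its operators are combinations of those with first index $\bar a$, and these have the required form.
\end{proof}

\subsection{Comparing the two colours}
By Lemma \ref{basis}, the equation $Em=t_{ac}$ determines the representative $E$ of a split, once $a$ and $c$ are ordered. The \emph{colour} of the split is that of the region common to $a$ and $c$.

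\begin{lem}\label{pi}
If $R$ is reduced, or if every diagram has an $F$--complex, then $\pi_0=\pi_1$.
\end{lem}

\begin{proof}
By Lemma \ref{tubes}(d) and (I4), both $1-\pi_0$ and $1-\pi_1$ annihilate every handle. Use \eqref{neck} for a newly born circle $c$, for which $\tau_{ac}\eta$ is split injective. We get $(1-\pi_1)(1+\pi_0)=0=(1-\pi_0)(1+\pi_1)$. The sum of these equations is $(\pi_0-\pi_1)^2=0$. This settles the reduced case.

Now place side by side two diagrams with two crossings each, whose squares are ladybugs. In each square the two splits have different colours. Put $\sigma(f)=1$ for the two edges $f$ on the path containing the white split, and $\sigma(f)=-1$ for the other two.

Let $f$ and $f'$ be edges of the first and the second square. The face $f\times f'$ commutes up to a unit $\lambda(f,f')$. This unit is unique, since the merges are surjective and each split in this diagram is cancelled by a death. The sixteen faces form a torus. Hence
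$$\prod_{f,f'}\lambda(f,f')^{\sigma(f)\sigma(f')}$$
does not depend on the representatives of the edges. For an $F$--complex it equals $(-1)^{16}=1$. For our normalized representatives, we precompose with the reverse merges and use Lemma \ref{tubes}. This gives $\lambda(f,f')=\kappa_{ij}$ for two splits of colours $i,j$, and $\lambda(f,f')=1$ otherwise. The product is then $\pi_0\pi_1$.
\end{proof}

For the rest of this section assume $\pi_0=\pi_1=\pi$. Let $J\subset R$ be the ideal generated by the matrix coefficients of $H$, and put
$$G=\{\lambda\in R^\times:\lambda H=H\}=\{\lambda\in R^\times:(\lambda-1)J=0\}.$$

\begin{lem}\label{handles}
We have $1+\pi\in J$, and all handles vanish modulo $J$. The handles on the two sides of any circle are equal. The unit $\zeta=\pi\kappa_{10}$ lies in $G$.
\end{lem}

\begin{proof}
A handle $t_{**}$ commutes with each $y_k$ up to a unit, and $t_{**}\iota_C=\iota_CH$. By Lemma \ref{basis} it vanishes modulo $J$. Let $C$ consist of $O$ and a second circle $c$ beside it. An unbased isotopy exchanging the two circles conjugates $t_{cc}$ to a unit multiple of $t_{**}$. So \eqref{neck} gives $(1+\pi)\tau_{*c}\equiv0$ modulo $J$. As $\tau_{*c}\eta$ is split injective, $1+\pi\in J$. For arbitrary $C$, relations \eqref{neck} and (I4) now propagate the vanishing from $*$ to every circle.

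By (I4), the two handles on a circle differ by a unit $\lambda$. Precomposing with $\iota_C$ and folding back to $O$ gives $H=\lambda H$. Thus $\lambda-1$ annihilates $J$, and hence it annihilates the handles.

Finally, let $C$ again consist of $O$ and $c$. Regarding $t_{**}$ first as white and then as black, we get $\pi t_{*c}t_{**}=t_{**}t_{*c}=\kappa_{10}t_{*c}t_{**}$. Precomposing with $\eta$ gives $(\kappa_{10}-\pi)H=0$.
\end{proof}

\section{Sign assignments}

In this section $A$ is a finite projective $R$--module of positive constant rank with an endomorphism $H$, and $J,G$ are defined as above. We fix $\pi\in R$ with $\pi^2=1$, $\pi H=H$ and $1+\pi\in J$.

\begin{prop}\label{signs}
Any two complexes obtained from the hypercube $U(C_v)\otimes_\kk A$ by multiplying its edge maps by units of $R$ are isomorphic.
\end{prop}

When all compositions around faces are faithful, this is the usual coboundary argument; compare \cite{CMW} and \cite[Section 3.2]{BW}. The difficulty lies in the ladybug faces. For the odd theory, two particular conventions on them, types X and Y, are compared in \cite[Lemma 2.4]{ORS}. Here the units on these faces are not prescribed at all.

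\subsection{Rescaling by a grading modulo $J$}\label{rescale}
Let $M$ be a finite projective module with a grading of $M/JM$ by an abelian group. Choose lifts $p_d\colon M\to M$ of the projections onto the homogeneous parts. For a function $f$ from the degrees to $G$, put
$$K_f=1+\sum_d(f(d)-1)p_d .$$
Since $(f(d)-1)J=0$, this operator is independent of the lifts, and $K_fK_g=K_{fg}$. In particular it is invertible. For the same reason, a map $E$ which is homogeneous of degree $d$ modulo $J$ satisfies
\begin{equation}\label{K}
K_fE=EK_{f(\,\cdot\,+d)} .
\end{equation}

\subsection{Cocycles supported on ladybug faces}
Let $\Gamma$ be the Tait graph of $D$. Its vertices are the black regions of $D$ and its edges are the crossings. We describe a resolution by the set $S$ of crossings at which the black regions are joined. An edge of $\Gamma$ is \emph{positive} if it belongs to $S$ in the $1$--smoothing, and \emph{negative} otherwise. The black surface is planar. Hence adding $e$ to $S$ splits a circle if $e$ is a loop of $\Gamma/S$, and merges two circles otherwise.

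Write $(T;e,f)$ for the oriented face with vertices $T$, $T+e$, $T+e+f$, $T+f$. Call it \emph{special} if $e$ and $f$ are parallel edges of $\Gamma/T$ and are not loops. Counting circles shows that the ladybugs are the special faces for which $e$ and $f$ have opposite signs.

\begin{lem}\label{graph}
Let $\varphi$ be a $2$--cocycle on the hypercube, with values in an abelian group, which vanishes off the ladybug faces. Its value on a ladybug $(T;e,f)$ with $e$ positive depends only on the block of $\Gamma$ containing $e$ and $f$.
\end{lem}

\begin{proof}
In additive notation, the cocycle condition says that
$$\varphi(T+g;e,f)-\varphi(T;e,f)$$
has zero sum over the cyclic permutations of $e,f,g$. If $(T;e,f)$ and $(T+g;e,f)$ are both special, then the other four faces of this cube are not, so the two values agree. For a special face there is a cycle $X$ of $\Gamma$ with $\{e,f\}\subset X\subset T+e+f$. For any such $X$, removing the other edges one at a time gives
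$$\varphi(T;e,f)=\varphi_X(e,f):=\varphi(X\setminus\{e,f\};e,f).$$
For three edges of $X$, the cocycle condition at $X\setminus\{e,f,g\}$ reads $\varphi_X(e,f)+\varphi_X(f,g)+\varphi_X(g,e)=0$. Call $X$ \emph{mixed} if it has edges of both signs. Since $\varphi_X$ vanishes on pairs of equal sign, it takes a single value $\lambda_X$ on all pairs with $e$ positive and $f$ negative. We must show that $\lambda_X=\lambda_{X'}$ for mixed cycles in the same block.

First let $X=P\cup Q$ and $X'=P\cup Q'$, where $P,Q,Q'$ are the three paths of a theta subgraph $\Theta$. If $P$ contains edges $e,f$ of opposite signs, then both $\varphi_X(e,f)$ and $\varphi_{X'}(e,f)$ equal $\varphi(\Theta\setminus\{e,f\};e,f)$. Otherwise choose $e\in P$, and choose $f\in Q$ and $f'\in Q'$ of the sign opposite to $e$. These three edges are parallel after contracting $T=\Theta\setminus\{e,f,f'\}$, and $\varphi(T;f,f')=0$. The cocycle condition gives $\varphi(T;e,f)=\varphi(T;e,f')$. In both cases $\lambda_X=\lambda_{X'}$.

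What remains is a graphic case of Tutte's path theorem \cite{Tu}, which we prove directly. Suppose that $X\ne X'$ share at least two vertices, and use induction on the number of edges of $X\cup X'$. There is a path $P\subset X'$ which meets $X$ exactly in its two distinct ends. These ends divide $X$ into paths $Q_1$ and $Q_2$. If $X'=P\cup Q_i$ for some $i$, we are in the previous case. Otherwise neither $Q_i$ lies in $X'$. One of the cycles $P\cup Q_i$ is mixed; call it $X''$. Then $\lambda_X=\lambda_{X''}$ by the previous case, and $\lambda_{X''}=\lambda_{X'}$ by induction.

For arbitrary mixed cycles $X,X'$ in one block, compare both with a cycle through a positive edge of $X$ and a negative edge of $X'$.
\end{proof}

\subsection{Proof of Proposition \ref{signs}}
The ratio of the two choices of units is a $1$--cochain $\theta$ with values in $R^\times$. Put $\varphi=\delta\theta$. On each face, $\varphi-1$ annihilates the two compositions. On a face which is not a ladybug, take a path on which no split precedes a merge. By \eqref{Usplit}, the image of $1$ along this path contains a basis monomial with unit coefficient. So $\varphi=1$ there. On a ladybug the image of $1$ is $H+(1+\pi)x_c$ up to a unit, so the value of $\varphi$ lies in $G$. By Lemma \ref{graph}, $\varphi$ is described by one element $\lambda_B\in G$ for each block $B$ which carries a ladybug.

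Modulo $J$ we have $H=0$ and $\pi=-1$. The module at $S$ becomes $\Lambda V(S)\otimes A/JA$, where $V(S)=\widetilde H_0(C_S;\Z)$ and $x_c=[c]-[*]$. Since regions and circles form a tree, the inclusions give an isomorphism
$$V(S)\cong\widetilde H_0(\text{black surface})\oplus\widetilde H_0(\text{white surface}).$$
The first summand is $L/\partial\Z^S$, where $L$ is the group of reduced $0$--chains of $\Gamma$. Write $L=L_0\oplus\bigoplus_B\partial\Z^B$, with a fixed complement $L_0$. Then $V(S)$ has the direct summand
$$V_B(S)=\partial\Z^B/\partial\Z^{S\cap B},$$
with the sum of all other summands as its complement. Merges respect this decomposition.

Consider a split which creates circles $a$ and $c$. If it deletes a bridge of $S$, then $a$ and $c$ bound the same white region, and $[c]-[a]$ is the boundary of that bridge up to sign. If it adds an edge to $S$, then $[c]-[a]$ lies in the white summand. Grade $\Lambda V(S)$ by the number of factors from $V_B(S)$. Then the splits which delete an edge of $B$ have degree $1$, and all other edge maps have degree $0$.

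Let $\lambda\in G$. By \eqref{K}, conjugation with the operators $K_{d\mapsto\lambda^d}$ multiplies exactly these splits by $\lambda$. A ladybug $(T;e,f)$ with $e$ positive contains one of them, namely $T+f\to T$, if it belongs to $B$. Otherwise it contains none. So conjugation can make $\lambda_B$ trivial without changing the other blocks. On faces which are not ladybugs $\varphi$ remains trivial, since we still compare two complexes.

After treating all blocks, $\theta$ is a cocycle. It is therefore the coboundary of a function on the vertices, and multiplication by this function is the required isomorphism. \qed

\section{Even and odd Khovanov homology}

\subsection{Proof of Theorem \ref{main}}
Assume \eqref{rank}, and assume either that $R$ is reduced or that $F$--complexes exist. By Lemma \ref{pi}, $\pi_0=\pi_1=\pi$. By Lemma \ref{tubes}, $\pi^2=1$ and $\pi H=H$. After a planar isotopy, all resolutions of $D$ are based at the chosen base point. We construct isomorphisms $F(C_v)\cong U(C_v)\otimes_\kk A$ which match the edge maps up to units. We start with the normalized merges $m$ and the splits $E$ defined by $Em=t_{ac}$.

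\smallskip
\emph{Step 1. Replacing $t$ by $\tau$.}
We need integers $n(v,c)$, for the circles $c$ of each $C_v$, with the following properties. They add under a merge, their sum increases by one under a split, and they are unchanged on circles not involved in the saddle. Such weights were constructed in \cite{INY} to complete the twisting argument of \cite{Kh2}. The following formula gives them directly.

At each crossing which is positive in the Tait graph, choose one arc of the $1$--smoothing. Let $n(v,c)$ be the number of chosen arcs on $c$, plus one if the region just inside $c$ in $\R^2$ is black. Then $\sum_c(2n(v,c)-1)$ is the Euler characteristic of the black surface plus twice the number of chosen arcs in $C_v$. It increases by one along every edge, which gives the required properties.

We have $w_eE=Ew_{\bar e}$, as one sees by precomposing with the surjection $m$. Hence conjugation with $\prod_cw_c^{-n(v,c)}$ preserves the merges and replaces $E$ by $E'=Ew_{\bar a}^{-1}$. Now $E'm=\tau_{ac}$.

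\smallskip
\emph{Step 2. Removing $\zeta$.}
In $F(C)/JF(C)$, consider the span of all products of $k$ white and $l$ black operators $\tau$, applied to $\iota_C(A)$. These spans form a bigrading. Indeed, modulo $J$ the handles vanish. So by \eqref{lin} each $\tau$ is a combination of the operators $y_i$ of its own colour. The $y_i$ commute up to units, and $y_i^2=y_i\tau_{c_ic_i}\equiv0$ by Lemma \ref{tubes}(c). Now Lemma \ref{basis} applies. Folds have bidegree $(0,0)$. White and black splits $E'$ have bidegrees $(1,0)$ and $(0,1)$.

Let $K$ be the operator of Section \ref{rescale} for the function $(k,l)\mapsto\zeta^{-k}$. It commutes with folds and with black operators $\tau$, while $K\tau=\zeta^{-1}\tau K$ for white ones. Put $\tilde\tau=\tau K$ in black regions and $\tilde\tau=\tau$ in white regions. By Lemma \ref{handles} the handles are unchanged. The $\tilde\tau$ are natural for folds and satisfy \eqref{lin}. Since $\zeta^{-1}\kappa_{10}=\pi$, any two of them satisfy
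$$\tilde\tau\tilde\tau'=\pi\tilde\tau'\tilde\tau .$$

Let $N(v)=\frac12(|v|+|C_v|-|C_0|)$ be the number of splits on any path from the initial vertex to $v$. Put
$$g_v(k,l)=\zeta^{\binom l2-l(k+l-N(v))}.$$
The quantity $k+l-N(v)$ is preserved by all edge maps. By \eqref{K}, conjugation with the operators $K_{g_v}$ fixes merges and white splits, and sends a black split $E'$ starting at $v$ to $\zeta^{N(v)}E'K$. So, up to units, all splits have become maps $\tilde E$ with $\tilde Em=\tilde\tau_{ac}$.

\smallskip
\emph{Step 3. The operators $x_c$.}
By \eqref{lin}, the differences $\xi_{ac}=\tilde\tau_{ac}-\tilde\tau_{aa}$ satisfy $\xi_{ac}+\xi_{ce}=\xi_{ae}$ in each region. Hence there are unique operators $x_c$ with $x_*=0$ and $x_c-x_a=\xi_{ac}$. They are natural for folds and satisfy $x_ax_c=\pi x_cx_a$. The handle $h=t_{**}$ satisfies $\pi h=h$, so it commutes with them.

Relation \eqref{neck} gives $\tilde\tau_{cc}-\tilde\tau_{aa}=(1+\pi)(x_c-x_a)$. The handles on the two sides of a circle agree. Induction along the tree therefore yields
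$$\tilde\tau_{cc}=h+(1+\pi)x_c,\qquad \tilde\tau_{ac}=h+\pi x_a+x_c .$$
For $a\neq c$ the operator $\tilde\tau_{ac}$ factors through the merge of $a$ and $c$, so
$$0=\tilde\tau_{ac}(x_c-x_a)=(x_c^2+hx_c)-(x_a^2+hx_a).$$
Starting from $x_*=0$, we get $x_c^2=-hx_c$ for all $c$. Thus the relations \eqref{Urel} hold, with $H$ acting by $h$. As $h\iota_C=\iota_CH$, there is a map
$$\Phi_C\colon U(C)\otimes_\kk A\to F(C),\qquad f\otimes z\mapsto f\,\iota_C(z).$$
For a circle $c$ newly born next to $a$, the map $x_c\eta$ is congruent modulo the image of $\eta$ to $\Delta_a$ composed with an automorphism. So $\Phi_C$ is bijective, by Lemma \ref{deloop} and induction on $|C|$. It commutes with merges by naturality, and it carries \eqref{Usplit} to $\tilde E$.

\smallskip
This gives the desired isomorphisms. Transporting $U(D)\otimes_\kk A$ along them produces an $F$--complex. By Proposition \ref{signs}, which applies by Lemma \ref{handles}, every $F$--complex is isomorphic to this one. We have proved (a)$\Rightarrow$(c) and the claim about reduced rings. If $R$ is a domain and $H\ne0$, then $\pi H=H$ forces $\pi=1$. If $H=0$, then $1+\pi\in J=0$.

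Every Reidemeister move takes place away from some point on the boundary of the unbounded region. So (c)$\Rightarrow$(b) follows from Section \ref{univ}.

Finally, assume (b). Let $C\ne\emptyset$ be obtained from $C'$ by removing an innermost circle. Adding a suitable curl to $C$ gives a diagram whose resolutions are isotopic to $C'$, in degree $0$, and to $C$, in degree $\pm1$. Comparing Euler characteristics gives $\rk F(C')-\rk F(C)=\rk F(C)$. This proves (a). \qed

\subsection{Proof of Theorem \ref{three}}
Theorem \ref{main} applies, since $\Z$ is reduced. The maps $\iota_C$, $s$ and $t$ have degrees $|C|-1$, $2$ and $-2$. Hence all operators $w_c$ and $K_f$ used above have degree $0$, and our isomorphisms preserve the quantum grading.

Choose a basis $\mathbf 1,X$ of $A$ in degrees $1,-1$. Then $HX=0$ and $H\mathbf 1=nX$, and we may assume $n\ge0$. If $n=0$, then $\pi=-1$. Otherwise $\pi=1$, and $2\in J=n\Z$ by Lemma \ref{handles}. So $n\in\{0,1,2\}$, and the complexes depend only on $n$. Khovanov's TQFT has $n=2$, and the projective functor of \cite{ORS} has $n=0$. This identifies cases (1) and (2). For $n=1$ we have $A\cong\Z[H]/(H^2)$, which is case (3). It is excluded when $F$ agrees with Khovanov's TQFT modulo $2$, since then $n$ is even.

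To realize $n=1$ we use the tautological construction of \cite{BN1}. Inside Khovanov's TQFT, let $F(C)$ be the subgroup generated by the classes of all abstract oriented surfaces bounded by $C$. This is a graded subfunctor. It has full rank, because it contains $(\Z\mathbf 1\oplus2\Z X)^{\otimes|C|}$. On one circle it has the basis $\mathbf 1$, $2X=H\mathbf 1$.

For a trefoil, $\BN(D)$ is homotopy equivalent, up to shifts, to the sum of $\Z[H]$ and $\Z[H]\xrightarrow{H}\Z[H]$ \cite{Na}. The total homology is therefore $\Z^4\oplus\Z/2$ in case (1) and $\Z^4$ in case (3). In case (2) it is $\Z^6$ \cite{ORS}. \qed

\subsection{Proof of Theorem \ref{field}}
Suppose that $(A,H)$ occurs, that the characteristic is not $2$, and that $H\neq0$. Then $\pi=1$. Let $C$ consist of two circles $*$ and $c$ side by side. Under $\Phi_C$, the operator $t_{**}$ corresponds to $H$ and $\tau_{cc}$ corresponds to $y=H+2x_c$. Thus
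$$F(C)\cong\F[H,y]/(y^2-H^2)\otimes_{\F[H]}A .$$
A summand $\F[H]/(H^n)$ of $A$ contributes nilpotent Jordan blocks of $y$ of sizes $n,n$ if $n$ is even, and of sizes $n+1,n-1$ if $n$ is odd. Where $H$ is invertible, so is $y$. Hence all nilpotent blocks of $\tau_{cc}$ have even size. The same holds for $t_{cc}=\tau_{cc}w_c$, whose powers have the same ranks. Exchanging the two circles conjugates $t_{cc}$ to a nonzero multiple of $t_{**}=H\oplus H$. So the condition is necessary.

Conversely, if $H=0$, take the subfunctor $C\mapsto\Lambda\widetilde H_0(C;\F)$ of the odd theory and tensor it with $A$.

In characteristic $2$, take the TQFT of $\F[H][x]/(x^2+Hx)$ with $\ep(1)=0$ and $\ep(x)=1$. Its handle is $H$, and it has the involution $x\mapsto x+H$; compare \cite{Wi}. After inverting $H$, this involution exchanges the two primitive idempotents. So the invariants form a functor which is free of rank $2^{|C|-1}$ over $\F[H]$ for $C\neq\emptyset$. Tensoring it with $A$ over $\F[H]$ realizes any pair $(A,H)$.

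In any characteristic, an invertible $H$ is realized in the same way. One uses the product of two copies of $\F[H^{\pm1}]$, with counit $H^{-1}$ on each factor, and the involution exchanging the factors. A nilpotent block of size $2n$, in characteristic different from $2$, is realized by Khovanov's Frobenius system $X^2=t$ over $\F[t]/(t^n)$, whose handle is $2X$. The last two constructions give genuine functors, so we may take their direct sums. This covers all remaining pairs. \qed

\begin{thebibliography}{BHPW}

\bibitem[BN1]{BN1} D. Bar--Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005), 1443--1499.

\bibitem[BN2]{BN2} D. Bar--Natan, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications 16 (2007), 243--255.

\bibitem[BHPW]{BHPW} A. Beliakova, M. Hogancamp, K. Putyra, S. Wehrli, \emph{On the functoriality of $\mathfrak{sl}(2)$ tangle homology}, arXiv:1903.12194.

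\bibitem[BW]{BW} A. Beliakova, E. Wagner, \emph{On link homology theories from extended cobordisms}, arXiv:0910.5050.

\bibitem[CMW]{CMW} D. Clark, S. Morrison, K. Walker, \emph{Fixing the functoriality of Khovanov homology}, arXiv:math/0701339.

\bibitem[INY]{INY} N. Ito, K. Nakagane, J. Yoshida, \emph{Remark on twists of Frobenius algebra and link homology}, arXiv:2508.13731.

\bibitem[Kh1]{Kh1} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. 101 (2000), 359--426.

\bibitem[Kh2]{Kh2} M. Khovanov, \emph{Link homology and Frobenius extensions}, Fund. Math. 190 (2006), 179--190.

\bibitem[Na]{Na} G. Naot, \emph{The universal Khovanov link homology theory}, Algebr. Geom. Topol. 6 (2006), arXiv:math/0603347.

\bibitem[ORS]{ORS} P. Ozsv\'ath, J. Rasmussen, Z. Szab\'o, \emph{Odd Khovanov homology}, Algebr. Geom. Topol. 13 (2013), arXiv:0710.4300.

\bibitem[Pu]{Pu} K. Putyra, \emph{A $2$--category of chronological cobordisms and odd Khovanov homology}, Banach Center Publ. 103 (2014), arXiv:1310.1895.

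\bibitem[Tu]{Tu} W. T. Tutte, \emph{A homotopy theorem for matroids, I}, Trans. Amer. Math. Soc. 88 (1958), 144--160.

\bibitem[Wi]{Wi} Y. Wigderson, \emph{The Bar--Natan theory splits}, arXiv:1508.05982.

\end{thebibliography}

\end{document}
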